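\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Dom}{\mathrm{Dom}\,}
\newcommand{\rem}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Quantum Hypothesis Testing in $W^\ast$-Algebras\\
and the Graph of an Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We give an elementary proof of the Chernoff inequality for normal functionals
on a $W^\ast$-algebra, and deduce the theorems of Jak\v{s}i\'c, Ogata, Pillet
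and Seiringer on error exponents and on testing the arrow of time. The new
ingredient is the use of one identity between bounded operators, which turns
an arbitrary element of the algebra into a test.

\tableofcontents

\section{Introduction}

The optimal error exponents for discriminating two states of a finite quantum
system were determined in \cite{HP,ON,NS,ACM,Ha,Na,ANS}. Jak\v{s}i\'c, Ogata,
Pillet and Seiringer \cite{JOPS} carried this theory over to arbitrary
$W^\ast$-algebras. They also showed that the exponents for telling the future
of a quantum dynamical system from its past are governed by the full counting
statistics of its entropy flow.

The difficult step in their work is the inequality
\begin{equation}
\frac12\bigl(\omega(1)+\nu(1)-\|\omega-\nu\|\bigr)
\le(\Omega_\omega|\Delta_{\nu|\omega}^s\Omega_\omega),\qquad s\in[0,1].
\label{main}
\end{equation}
Here $\nu$ and $\omega$ are faithful normal positive functionals and
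$\Delta_{\nu|\omega}$ is their relative modular operator. The left hand side
is the minimum of the error $\nu(T)+\omega(1-T)$ over $0\le T\le1$. For
matrices the right hand side is $\Tr\nu^s\omega^{1-s}$, and \eqref{main} is
the inequality of Audenaert et al.\ \cite{ACM}.

We shall derive \eqref{main} from the following statement, in which neither
functionals nor modular operators appear.

\begin{proposition}\label{key}
Let $X$ be an element of a unital $C^\ast$-algebra and let $s\in\,]0,1[$.
The algebra contains an element $T$ such that
\[
0\le T\le\frac{XX^\ast}{s},\qquad
0\le 1-T\le\frac{(1-X)^\ast(1-X)}{1-s}.
\]
\end{proposition}

\begin{proof}
Put $a=\sqrt s$, $b=\sqrt{1-s}$ and $C=(X-s)/(ab)$, so that $X=a(a+bC)$ and
$1-X=b(b-aC)$. The positive contractions $R=(1+C^\ast C)^{-1}$ and
$R'=(1+CC^\ast)^{-1}$ satisfy $CR=R'C$. Hence $CRC^\ast=1-R'$,
$C^\ast R'C=1-R$, and
\begin{align*}
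(a+bC)R(a+bC)^\ast&=a^2R+ab(CR+RC^\ast)+b^2(1-R'),\\
(b-aC)^\ast R'(b-aC)&=b^2R'-ab(CR+RC^\ast)+a^2(1-R).
\end{align*}
The two lines add up to $1$. Call the first one $T$ and use $0\le R,R'\le1$.
\end{proof}

The computation has a geometric meaning. If $C$ acts on a Hilbert space
$\mathcal H$, the two lines are the compressions, by the isometry
$\xi\mapsto(a\xi,b\xi)$, of the projections of $\mathcal H\oplus\mathcal H$
onto the graph of $C$ and onto its orthogonal complement. The formulas for
these projections are classical, see Stone \cite{St}.

Proposition \ref{key} bounds the left hand side of \eqref{main} by
\begin{equation}
\frac{\nu(XX^\ast)}{s}+\frac{\omega((1-X)^\ast(1-X))}{1-s}
\label{quad}
\end{equation}
for every $X$. Completing a square shows that the infimum of \eqref{quad} is
the expectation of $\Delta_{\nu|\omega}(s+(1-s)\Delta_{\nu|\omega})^{-1}$ in
$\Omega_\omega$, and the scalar inequality $\lambda^{1-s}\le s+(1-s)\lambda$
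then gives \eqref{main}. The details are in Lemma \ref{square} and Theorem
\ref{oneshot}.

Earlier proofs of \eqref{main} follow two routes. The first is Ozawa's
matrix argument \cite[Proposition 1.1]{JOPS}, based on the operator
monotonicity of $\lambda\mapsto\lambda^s$. Ogata \cite{Og} transferred it to
$W^\ast$-algebras by analytic continuation of Connes cocycles, and
\cite{JOPS} did so with the polar decomposition in Araki--Masuda $L^p$-spaces.
It can also be run in Haagerup's $L^p$-spaces, as in
\cite[Lemma A.1]{Lo}. That version is short on the page, but it presupposes
the construction of these spaces, operator monotonicity for unbounded
measurable operators, and the identification of the trace pairing with the
right hand side of \eqref{main}.

The second route goes through the harmonic mean. Cheng and Liu \cite{CL}
proved the first inequality of Theorem \ref{oneshot} (2) below for trace class
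operators, and observed that it implies \eqref{main} in that setting. The
closest work to ours is that of Fr\"ob \cite{Fr}, who treats general
$W^\ast$-algebras. He combines Kosaki's variational formula \cite{Ko} with the
fact that \eqref{quad} dominates the left hand side of \eqref{main}
\cite[Proposition 4]{Fr}. Our argument has the same outline, and we claim no
priority for the outline or for these inequalities. The difference lies in the
proof of that fact, which is the main part of \cite{Fr}. There, one represents
the functionals dominated by $\nu+(\omega-\nu)_+$ by operators in the
commutant, builds two dual vectors from them, and estimates their norms using
the orthogonality in the Jordan decomposition. Proposition \ref{key} replaces
all of this. It is also a stronger statement, since it gives an explicit $T$
that controls each of the two errors for all functionals at once.

The resulting proof of \eqref{main} needs only the definition of
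$\Delta_{\nu|\omega}$, the spectral theorem, and the formula for the minimal
error. It uses no $L^p$-space, cocycle, commutant, operator monotonicity or
integral representation. To make the treatment complete we also prove the
Chernoff bound, the Hoeffding bound, Stein's Lemma and the theorem on the
arrow of time, with hypotheses no stronger than the original ones. Altogether
this covers Theorems 6.1, 6.5, 6.6, 6.8 and 7.2 of \cite{JOPS}, and no result
of that paper is assumed. The asymptotic arguments are variants of standard
ones \cite{DZ,Na,HMO,JOPS}.

Section \ref{sec-prologue} contains two classical large deviation estimates,
which are not needed for \eqref{main}. Section \ref{sec-algebra} introduces
the relative modular operator. Hypothesis testing is the subject of Section
\ref{sec-testing}, and Section \ref{sec-arrow} applies it to dynamical
systems.

\section{Prologue}\label{sec-prologue}

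Throughout the paper $t$ runs over an unbounded subset of $\rr_+$, and the
weights $w_t>0$ tend to $\infty$ as $t\to\infty$. Let $m_t$ be non-zero finite
Borel measures on $\rr$. Whenever these expressions make sense, we write
\[
Z_t(s)=\int\e^{sx}\dd m_t(x),\qquad
\dd m_{t,s}(x)=\frac{\e^{sx}\dd m_t(x)}{Z_t(s)},\qquad
e(s)=\lim_{t\to\infty}\frac1{w_t}\log Z_t(s).
\]
By H\"older's inequality $e$ is convex on any interval on which it exists.

\begin{lemma}\label{conc}
If $e$ exists and is finite near $s$, and is differentiable at $s$, then
$x/w_t\to e'(s)$ in probability under $m_{t,s}$.
\end{lemma}

\begin{proof}
Let $\delta>0$. For small $h>0$, Markov's inequality gives
\[
\limsup_{t\to\infty}\frac1{w_t}\log
m_{t,s}\bigl(\{\pm(x/w_t-e'(s))>\delta\}\bigr)
\le e(s\pm h)-e(s)\mp he'(s)-h\delta<0.\qedhere
\]
\end{proof}

\begin{proposition}\label{classical}
If $e$ exists and is finite and continuous on $[0,1]$, and is differentiable
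on $]0,1[$, then
\[
\liminf_{t\to\infty}\frac1{w_t}\log\int\min(1,\e^x)\,\dd m_t(x)
\ge\min_{s\in[0,1]}e(s).
\]
\end{proposition}

\begin{proof}
For $s\in\,]0,1[$ the integral equals $Z_t(s)\int\e^{-g_s(x)}\dd m_{t,s}(x)$,
where $g_s(x)=\max(sx,(s-1)x)$ is continuous and positively homogeneous. By
Lemma \ref{conc}, the lower limit is at least $e(s)-g_s(e'(s))$. If $e'$ has a
zero, take $s$ to be that zero. Otherwise $e'$ has constant sign. If $e'>0$,
it is bounded near $0$ by convexity, so $e(s)-se'(s)\to e(0)$ as
$s\downarrow0$. If $e'<0$, then similarly $e(s)+(1-s)e'(s)\to e(1)$ as
$s\uparrow1$.
\end{proof}

\section{Algebraic preliminaries}\label{sec-algebra}

\subsection{Notation}

Let $\fM$ be a $W^\ast$-algebra in standard form. A faithful normal positive
functional $\omega$ is represented by a cyclic and separating vector
$\Omega_\omega$, so that $\omega(X)=(\Omega_\omega|X\Omega_\omega)$. The
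letters $\nu$ and $\omega$ denote functionals of this kind.

A hermitian normal functional $\phi$ has a Jordan decomposition
$\phi=\phi_+-\phi_-$. The functionals $\phi_\pm$ are normal and positive,
their support projections $\s_{\phi_\pm}$ are orthogonal, and
$\|\phi\|=\phi_+(1)+\phi_-(1)$; see \cite{Ta}.

\subsection{Modular structure}

The anti-linear map $X\Omega_\omega\mapsto X^\ast\Omega_\nu$, $X\in\fM$, is
closable \cite{Ar}. With $S_{\nu|\omega}$ its closure, one defines
$\Delta_{\nu|\omega}=S_{\nu|\omega}^\ast S_{\nu|\omega}$. By this definition,
$\fM\Omega_\omega$ is a core for $\Delta_{\nu|\omega}^{1/2}$ and
\begin{equation}
\|\Delta_{\nu|\omega}^{1/2}X\Omega_\omega\|^2=\nu(XX^\ast).
\label{form}
\end{equation}
Expressions such as $(\Omega_\omega|f(\Delta_{\nu|\omega})\Omega_\omega)$
stand for spectral integrals. The next lemma is Kosaki's formula
\cite[Lemma 1.1]{Ko}, which goes back to ideas of Pusz and Woronowicz
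\cite{PW}. We include its proof.

\begin{lemma}\label{square}
Write $\Delta=\Delta_{\nu|\omega}$ and $\Omega=\Omega_\omega$. For $p,q>0$,
\[
\inf_{X\in\fM}\Bigl(p\,\nu(XX^\ast)+q\,\omega((1-X)^\ast(1-X))\Bigr)
=\bigl(\Omega\big|pq\Delta(q+p\Delta)^{-1}\Omega\bigr).
\]
\end{lemma}

\begin{proof}
Let $K=q+p\Delta$. For $\Psi\in\Dom\Delta^{1/2}$,
\[
p\|\Delta^{1/2}\Psi\|^2+q\|\Omega-\Psi\|^2
=\|K^{1/2}\Psi-qK^{-1/2}\Omega\|^2+(\Omega|pq\Delta K^{-1}\Omega).
\]
The square on the right vanishes at $\Psi=qK^{-1}\Omega$. The left hand side
is continuous in the graph norm of $\Delta^{1/2}$, so its infimum is unchanged
when $\Psi$ is restricted to the core $\fM\Omega$. Now use \eqref{form}.
\end{proof}

The rest of this section serves only for the asymptotic results. The operators
$S_{\nu|\omega}$ and $S_{\omega|\nu}$ are inverse to each other, so
$\Delta_{\nu|\omega}$ is injective. Let $m_{\nu|\omega}$ be the spectral
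measure of $\log\Delta_{\nu|\omega}$ in the vector $\Omega_\omega$. R\'enyi's
relative entropy is
\[
\Ent_s(\nu|\omega)=\log(\Omega_\omega|\Delta_{\nu|\omega}^s\Omega_\omega)
=\log\int\e^{sx}\dd m_{\nu|\omega}(x).
\]
We record three consequences of the definitions.

\begin{enumerate}[(a)]
\item \emph{Scaling.} Replacing $\omega$ by $\e^\theta\omega$ multiplies
$\Omega_\omega$ by $\e^{\theta/2}$ and $\Delta_{\nu|\omega}$ by
$\e^{-\theta}$. In particular
$\Ent_s(\nu|\e^\theta\omega)=\Ent_s(\nu|\omega)+(1-s)\theta$.

\item \emph{Exchange.} In the polar decomposition
$S_{\nu|\omega}=J\Delta_{\nu|\omega}^{1/2}$ the operator $J$ is anti-unitary.
Thus $\Delta_{\omega|\nu}=J\Delta_{\nu|\omega}^{-1}J^{-1}$ and
$\Omega_\nu=J\Delta_{\nu|\omega}^{1/2}\Omega_\omega$, which gives
$\dd m_{\omega|\nu}(-x)=\e^x\dd m_{\nu|\omega}(x)$.

\item \emph{Invariance.} Let $\alpha$ be a linear or anti-linear
$\ast$-automorphism of $\fM$, and let $\omega^\alpha$ be the functional that
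agrees with $\omega\circ\alpha$ on self-adjoint elements. The map
$U_\omega:X\Omega_{\omega^\alpha}\mapsto\alpha(X)\Omega_\omega$ extends to a
unitary or an anti-unitary, and
$U_\nu S_{\nu^\alpha|\omega^\alpha}=S_{\nu|\omega}U_\omega$. Hence
$m_{\nu^\alpha|\omega^\alpha}=m_{\nu|\omega}$.
\end{enumerate}

\section{Hypothesis testing in $W^\ast$-algebras}\label{sec-testing}

\subsection{Bounds on the minimal error}

By a test we mean a projection in $\fM$. Set
\[
D(\nu,\omega,T)=\nu(T)+\omega(1-T),\qquad
D(\nu,\omega)=\inf_{T\text{ a test}}D(\nu,\omega,T).
\]

\begin{theorem}\label{oneshot}
Write $\Delta=\Delta_{\nu|\omega}$ and $\Omega=\Omega_\omega$.
\begin{enumerate}[{\rm (1)}]
\item The minimum of $D(\nu,\omega,T)$ over all $T\in\fM$ with $0\le T\le1$ is
attained at the test $\s_{(\omega-\nu)_+}$, and
\[
D(\nu,\omega)=\frac12\bigl(\omega(1)+\nu(1)-\|\omega-\nu\|\bigr).
\]
\item For $s\in[0,1]$,
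\[
D(\nu,\omega)\le\bigl(\Omega\big|\Delta(s+(1-s)\Delta)^{-1}\Omega\bigr)
\le(\Omega|\Delta^s\Omega).
\]
\item $D(\nu,\omega)\ge(\Omega|\Delta(1+\Delta)^{-1}\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This is the usual Neyman--Pearson argument. With $\phi=\omega-\nu$ and
$0\le T\le 1$,
\[
D(\nu,\omega,T)=\omega(1)-\phi(T)\ge\omega(1)-\phi_+(1).
\]
Equality holds for $T=\s_{\phi_+}$, and $2\phi_+(1)=\|\phi\|+\phi(1)$.

(2) For $s=0$ and $s=1$ the claims are $D(\nu,\omega)\le\omega(1)$ and
$D(\nu,\omega)\le\nu(1)$, which follow by taking $T=0$ and $T=1$. Let
$s\in\,]0,1[$. By Part (1) and Proposition \ref{key}, $D(\nu,\omega)$ is at
most \eqref{quad} for every $X\in\fM$. Lemma \ref{square} with $p=1/s$ and
$q=1/(1-s)$ gives the first inequality. The second holds because
$\lambda^{1-s}\le s+(1-s)\lambda$ for $\lambda\ge0$.

(3) A test satisfies $T=TT^\ast$ and $1-T=(1-T)^\ast(1-T)$. Apply Lemma
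\ref{square} with $p=q=1$.
\end{proof}

This completes the proof of \eqref{main}.

\rem{Remark 1.} Part (3) is the form given in \cite{JOPS} to the lower bound
of Nussbaum and Szko{\l}a \cite{NS}. Its right hand side is exactly half of
the middle term of Part (2) at $s=1/2$. Applying both bounds to
$(\nu,\e^\theta\omega)$ and using (a), we obtain for all $\theta\in\rr$
\begin{equation}
\int\frac{\e^x\,\dd m_{\nu|\omega}(x)}{1+\e^{x-\theta}}
\le D(\nu,\e^\theta\omega)
\le2\int\frac{\e^x\,\dd m_{\nu|\omega}(x)}{1+\e^{x-\theta}}.
\label{sandwich}
\end{equation}

\rem{Remark 2.} Non-faithful functionals require no limiting argument. For
these, $S_{\nu|\omega}$ is the closure of
$X\Omega+\Xi\mapsto\s_\omega X^\ast\Omega_\nu$, where $\Xi\perp\fM\Omega$. In
the proof of Lemma \ref{square} the vector $\Xi$ only adds $q\|\Xi\|^2$, and
$\nu(XX^\ast)$ becomes $\nu(X\s_\omega X^\ast)\le\nu(XX^\ast)$. Replacing $X$
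by $X\s_\omega$ removes this difference and does not change $X\Omega$. So the
lemma remains true, and with it Theorem \ref{oneshot} for $s\in\,]0,1[$.

\subsection{Error exponents}

For each $t$ let $(\nu_t,\omega_t)$ be a pair of faithful normal positive
functionals on a $W^\ast$-algebra $\fM_t$. We use the notation of Section
\ref{sec-prologue} with $m_t=m_{\nu_t|\omega_t}$.

\begin{quote}
{\bf Assumption (A1).} The function
$e(s)=\lim_{t\to\infty}w_t^{-1}\Ent_s(\nu_t|\omega_t)$ is defined, finite and
continuous on $[0,1]$, and is differentiable on $]0,1[$.
\end{quote}

This is Assumption (W1) of \cite{JOPS} without its requirement that $e$ not be
affine.

When $\nu_t$ and $\omega_t$ are states, the remaining exponents are defined as
follows. Given a class of families of tests $\{T_t\}$, consider the infima
over that class of the lower limit, the upper limit and the limit of
\begin{equation}
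\frac1{w_t}\log\omega_t(1-T_t).
\label{rate}
\end{equation}
In the third case only the families for which the limit exists are admitted.
These three numbers are in increasing order. They are denoted by
\begin{itemize}
\item $\underline B(r),\overline B(r),B(r)$ for the class of
\emph{$r$-admissible} families, those with
$\limsup_t w_t^{-1}\log\nu_t(T_t)<-r$;
\item $\underline B_\epsilon,\overline B_\epsilon,B_\epsilon$ for the class
defined by $\nu_t(T_t)\le\epsilon$ for all $t$;
\item $\underline B,\overline B,B$ for the class defined by $\nu_t(T_t)\to0$.
\end{itemize}

\subsection{Chernoff bound}

\begin{theorem}\label{chernoff}
Under {\rm(A1)},
\[
\lim_{t\to\infty}\frac1{w_t}\log D(\nu_t,\omega_t)=\min_{s\in[0,1]}e(s).
\]
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{oneshot} (2). By Theorem
\ref{oneshot} (3), $D(\nu_t,\omega_t)\ge\frac12\int\min(1,\e^x)\dd m_t(x)$,
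and Proposition \ref{classical} gives the lower bound.
\end{proof}

\subsection{Hoeffding bound}

\begin{theorem}\label{hoeffding}
Let $\nu_t,\omega_t$ be states satisfying {\rm(A1)}. For every $r\in\rr$,
\[
\underline B(r)=\overline B(r)=B(r)=\psi(r),\qquad\text{where}\qquad
\psi(r)=\inf_{s\in[0,1[}\frac{sr+e(s)}{1-s}.
\]
\end{theorem}

\begin{proof}
Note that $e(0)=e(1)=0$. For $r<0$ all four numbers are $-\infty$, as one sees
by taking $T_t=1$ and $s\uparrow1$. For $r>0$ the infimum defining $\psi(r)$
is attained, because the quotient tends to $+\infty$ as $s\uparrow1$. Thus
$\psi$ is finite and concave, hence continuous, on $]0,\infty[$.

Whenever $\psi(r)$ is finite, put $\theta=-r-\psi(r)$. Then
\[
e(s)+(1-s)\theta=-r+\bigl(sr+e(s)-(1-s)\psi(r)\bigr)\ge-r
\]
on $[0,1[$, and by continuity on $[0,1]$. If $r>0$, equality holds for some
$s$. By (a), Theorem \ref{chernoff} applies to the pairs
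$(\nu_t,\e^{\theta w_t}\omega_t)$ and yields
\begin{equation}
\lim_{t\to\infty}\frac1{w_t}\log D(\nu_t,\e^{\theta w_t}\omega_t)\ge-r,
\qquad\text{with equality if }r>0.
\label{shifted}
\end{equation}

\emph{Lower bound.} We may assume that $\psi(r)>-\infty$. If $\{T_t\}$ is
$r$-admissible, then by \eqref{shifted} the first term on the left of
\[
\nu_t(T_t)+\e^{\theta w_t}\omega_t(1-T_t)\ge D(\nu_t,\e^{\theta w_t}\omega_t)
\]
is negligible compared with the right hand side. So the lower limit of
\eqref{rate} is at least $-r-\theta=\psi(r)$. This shows that
$\underline B(r)\ge\psi(r)$.

\emph{Upper bound.} Let $r>0$ and let $T_t$ be the optimal test for
$(\nu_t,\e^{\theta w_t}\omega_t)$. By \eqref{shifted}, $\{T_t\}$ is
$r'$-admissible for every $r'<r$, and the upper limit of \eqref{rate} is at
most $\psi(r)$. Its lower limit is at least $\psi(r')$ for every $r'<r$, so by
continuity of $\psi$ its limit exists and equals $\psi(r)$. Therefore, for
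$r'\ge0$,
\[
B(r')\le\inf_{r>r'}\psi(r)=\psi(r'),
\]
where the equality comes from exchanging the infima over $r$ and $s$.
\end{proof}

\subsection{Stein's Lemma}

\begin{quote}
{\bf Assumption (A2).} The functionals $\nu_t,\omega_t$ are states, and there
is $\Sigma^+\in\rr$ such that
\[
\lim_{t\to\infty}
(\Omega_{\nu_t}|\Delta_{\omega_t|\nu_t}^{\ii u/w_t}\Omega_{\nu_t})
=\e^{-\ii u\Sigma^+}\qquad\text{for all }u\in\rr.
\]
\end{quote}

Assumption (W2) of \cite{JOPS} demands in addition that (W1) hold and that
$\Sigma^+$ be the left derivative of $e$ at $1$. The two-sided bound
\eqref{sandwich} makes this unnecessary. By (b), the expectation in (A2)
equals $\int\e^{-\ii ux/w_t}\dd m_{t,1}(x)$. By L\'evy's continuity theorem,
(A2) therefore says that $x/w_t\to\Sigma^+$ in probability under $m_{t,1}$.

\begin{theorem}\label{stein}
Under {\rm(A2)}, for every $\epsilon\in\,]0,1[$,
\[
\underline B=\overline B=B=
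\underline B_\epsilon=\overline B_\epsilon=B_\epsilon=-\Sigma^+.
\]
\end{theorem}

\begin{proof}
Define $\delta_t>0$ by
$\delta_t^2=w_t^{-1}+\int\min(1,|x/w_t-\Sigma^+|)\,\dd m_{t,1}(x)$. Then
$\delta_t\to0$, $\delta_tw_t\to\infty$, and by Markov's inequality
$m_{t,1}(\{|x/w_t-\Sigma^+|>\delta_t\})\to0$. With
$\theta_t^\pm=(\Sigma^+\pm2\delta_t)w_t$, the bounds \eqref{sandwich} give
\[
\liminf_{t\to\infty}D(\nu_t,\e^{\theta_t^+}\omega_t)\ge1,\qquad
\lim_{t\to\infty}D(\nu_t,\e^{\theta_t^-}\omega_t)=0.
\]
If $\nu_t(T_t)\le\epsilon$ for large $t$, the first relation implies
$\e^{\theta_t^+}\omega_t(1-T_t)\ge1-\epsilon-o(1)$. The lower limit of
\eqref{rate} is then at least $-\Sigma^+$, and so are all six exponents.

By the second relation, the optimal tests for
$(\nu_t,\e^{\theta_t^-}\omega_t)$ satisfy $\nu_t(T_t)\to0$, and
$\omega_t(1-T_t)\le\e^{-\theta_t^-}$ for large $t$. Together with the lower
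bound just proved, this shows that \eqref{rate} converges to $-\Sigma^+$ for
these tests. Replace $T_t$ by $0$ on the bounded set of $t$ where
$\nu_t(T_t)>\epsilon$. The resulting family is admitted in all six infima.
\end{proof}

\section{Full counting statistics and the arrow of time}\label{sec-arrow}

\subsection{Setup}

Let $\tau^t$ be a $W^\ast$-dynamics on $\fM$ and $\omega$ a faithful normal
state. From now on $\omega_t=\omega\circ\tau^t$, and
$e_t(s)=\Ent_s(\omega_t|\omega)$. The system is time-reversal invariant (TRI)
if there is an involutive anti-linear $\ast$-automorphism $\Theta$ with
$\tau^t\circ\Theta=\Theta\circ\tau^{-t}$ and
$\omega(\Theta(X))=\omega(X^\ast)$.

Following \cite{JOPS}, the full counting statistics $\mathbb P_t$, $t>0$, is
the spectral measure of $-t^{-1}\log\Delta_{\omega_{-t}|\omega}$ in the vector
$\Omega_\omega$. Property (c) gives
\begin{equation}
m_{\omega_t|\omega_{-t}}=m_{\omega_{2t}|\omega},\qquad
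m_{\omega_{-t}|\omega}=m_{\omega|\omega_t}.
\label{shift}
\end{equation}
By (b), $\mathbb P_t$ is then the law of $x/t$ under
$\e^x\dd m_{\omega_t|\omega}(x)$. Consequently
\[
\log\int\e^{-st\phi}\dd\mathbb P_t(\phi)=e_{-t}(s)=e_t(1-s),\qquad
\Ent_s(\omega_t|\omega_{-t})=e_{2t}(s).
\]
The counting statistics and the testing problem are thus described by the same
function. For a TRI system $\omega_t^\Theta=\omega_{-t}$, and (c) yields
$e_t(s)=e_{-t}(s)=e_t(1-s)$.

\subsection{Testing the arrow of time}

\begin{quote}
{\bf Assumption (A3).} On some open interval containing $[0,1]$, the function
$e(s)=\lim_{t\to\infty}t^{-1}e_t(s)$ is defined, finite and differentiable.
\end{quote}

This is Assumption (LT1) of \cite{JOPS}, and $\Sigma^+=e'(1)$ is the entropy
production. We consider the exponents of the ordered pairs
$(\omega_t,\omega_{-t})$ with weights $w_t=2t$.

\begin{theorem}\label{arrow}
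Under {\rm(A3)} the following hold.
\begin{enumerate}[{\rm (1)}]
\item
\[
\lim_{t\to\infty}\frac1{2t}\log\bigl(2-\|\omega_t-\omega_{-t}\|\bigr)
=\min_{s\in[0,1]}e(s).
\]
For a TRI system the minimum equals $e(1/2)$.
\item For every $r\in\rr$,
\[
\underline B(r)=\overline B(r)=B(r)=-\sup_{s\in[0,1[}\frac{-sr-e(s)}{1-s}.
\]
\item For every $\epsilon\in\,]0,1[$,
\[
\underline B=\overline B=B=
\underline B_\epsilon=\overline B_\epsilon=B_\epsilon=-\Sigma^+.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{shift} the pairs satisfy (A1) with the function $e$ of (A3), and
Lemma \ref{conc} at $s=1$ shows that they satisfy (A2). Since
$2-\|\omega_t-\omega_{-t}\|=2D(\omega_t,\omega_{-t})$, the three formulas are
Theorems \ref{chernoff}, \ref{hoeffding} and \ref{stein}. For a TRI system
$e$ is convex and symmetric about $1/2$, so its minimum is $e(1/2)$.
\end{proof}

\rem{Remark 1.} The hypothesis $\Sigma^+>0$ of \cite[Theorem 7.2]{JOPS} was
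not used. If the order of the pair is reversed, so that the constraint falls
on $\omega_{-t}(T_t)$, the same proof applies with $e(1-s)$ in place of $e(s)$
and $-e'(0)$ in place of $\Sigma^+$. For TRI systems this changes nothing.

\rem{Remark 2.} The link between testing and counting statistics already holds
at finite time, without (A3). Indeed, \eqref{sandwich} and \eqref{shift} give,
for every $t>0$,
\[
\int\frac{\dd\mathbb P_t(\phi)}{1+\e^{t\phi}}
\le D(\omega_{t/2},\omega_{-t/2})
\le2\int\frac{\dd\mathbb P_t(\phi)}{1+\e^{t\phi}}.
\]

\begin{thebibliography}{JOPS}

\bibitem[ACM]{ACM} K.M.R. Audenaert, J. Calsamiglia, R. Mu\~noz-Tapia,
E. Bagan, Ll. Masanes, A. Ac\'in, F. Verstraete: Discriminating states: the
quantum Chernoff bound. Phys. Rev. Lett. {\bf 98}, 160501 (2007).

\bibitem[ANS]{ANS} K.M.R. Audenaert, M. Nussbaum, A. Szko{\l}a, F. Verstraete:
Asymptotic error rates in quantum hypothesis testing. Commun. Math. Phys.
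{\bf 279}, 251--283 (2008).

\bibitem[Ar]{Ar} H. Araki: Relative entropy of states of von Neumann algebras.
Publ. RIMS {\bf 11}, 809--833 (1976); Part II, ibid. {\bf 13}, 173--192 (1977).

\bibitem[CL]{CL} H.-C. Cheng, P.-C. Liu: Multiple quantum hypothesis testing:
one-shot pairwise bounds and sharp asymptotics. arXiv:2606.06246 (2026).

\bibitem[DZ]{DZ} A. Dembo, O. Zeitouni: \emph{Large Deviations Techniques and
Applications}. Second edition, Springer, 1998.

\bibitem[Fr]{Fr} M.B. Fr\"ob: The Powers--St{\o}rmer--Ogata inequality for
operator monotone functions. arXiv:2609.16184 (2026).

\bibitem[Ha]{Ha} M. Hayashi: Error exponent in asymmetric quantum hypothesis
testing and its application to classical-quantum channel coding. Phys. Rev. A
{\bf 76}, 062301 (2007).

\bibitem[HMO]{HMO} F. Hiai, M. Mosonyi, T. Ogawa: Error exponents in
hypothesis testing for correlated states on a spin chain. J. Math. Phys.
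{\bf 49}, 032112 (2008).

\bibitem[HP]{HP} F. Hiai, D. Petz: The proper formula for relative entropy and
its asymptotics in quantum probability. Commun. Math. Phys. {\bf 143}, 99--114
(1991).

\bibitem[JOPS]{JOPS} V. Jak\v{s}i\'c, Y. Ogata, C.-A. Pillet, R. Seiringer:
Quantum hypothesis testing and non-equilibrium statistical mechanics. Rev.
Math. Phys. {\bf 24}, 1230002 (2012); arXiv:1109.3804.

\bibitem[Ko]{Ko} H. Kosaki: Relative entropy of states: a variational
expression. J. Operator Theory {\bf 16}, 335--348 (1986).

\bibitem[Lo]{Lo} R. Longo: Axioms for relative entropy. arXiv:2611.21549
(2026).

\bibitem[Na]{Na} H. Nagaoka: The converse part of the theorem for quantum
Hoeffding bound. arXiv:quant-ph/0611289 (2006).

\bibitem[NS]{NS} M. Nussbaum, A. Szko{\l}a: The Chernoff lower bound for
symmetric quantum hypothesis testing. Ann. Statist. {\bf 37}, 1040--1057
(2009).

\bibitem[Og]{Og} Y. Ogata: A generalization of Powers--St{\o}rmer inequality.
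Lett. Math. Phys. {\bf 97}, 339--346 (2011).

\bibitem[ON]{ON} T. Ogawa, H. Nagaoka: Strong converse and Stein's lemma in
quantum hypothesis testing. IEEE Trans. Inform. Theory {\bf 46}, 2428--2433
(2000).

\bibitem[PW]{PW} W. Pusz, S.L. Woronowicz: Functional calculus for
sesquilinear forms and the purification map. Rep. Math. Phys. {\bf 8},
159--170 (1975).

\bibitem[St]{St} M.H. Stone: On unbounded operators in Hilbert space.
J. Indian Math. Soc. {\bf 15}, 155--192 (1951).

\bibitem[Ta]{Ta} M. Takesaki: \emph{Theory of Operator Algebras I}. Springer,
1979.

\end{thebibliography}
\end{document}
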